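\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{eucal}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{propo}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rema}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{taller}[lem]{$\!\!$}
\newenvironment{blanko}[1]{\begin{taller}{\normalfont\bfseries #1}\normalfont}{\end{taller}}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Lc}{\mathsf{L}}
\newcommand{\Rc}{\mathsf{R}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\op}{\mathrm{op}}
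\newcommand{\id}{\mathrm{id}}
\newcommand{\culf}{\mathrm{culf}}
\newcommand{\act}{\mathrm{act}}
\DeclareMathOperator{\Map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{\Large\textbf{THE G\'ALVEZ--KOCK--TONKS CONJECTURE OVER AN ARBITRARY BASE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The G\'alvez--Kock--Tonks conjecture says that every complete decomposition space has an essentially unique culf map to the decomposition space $U$ of all intervals. Forero proved it in the locally discrete case. We study the statement for decomposition objects in an arbitrary $\infty$-category $\C$ with finite limits. The families of intervals in $\C$ always form a decomposition prestack with the conjectured universal property, and no truncation or completeness hypothesis is needed.

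For presentable $\C$ we determine exactly when the conjecture holds inside $\C$. This happens if and only if split epimorphisms satisfy descent, and if and only if $\C$ has the same split epimorphisms as some $\infty$-topos. In particular, the conjecture characterises the $\infty$-topoi among the extensive presentable $\infty$-categories.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The incidence coalgebra of a locally finite poset is computed one interval at a time, and so is its M\"obius function~\cite{Rota}. The same holds for M\"obius categories, where the interval of an arrow is its category of factorisations. Lawvere concluded that all these coalgebras map to a single one, spanned by the isomorphism classes of intervals; see Lawvere--Menni~\cite{LM}. G\'alvez-Carrillo, Kock and Tonks~\cite{GKT1,GKT3} realised Lawvere's coalgebra by means of a decomposition space $U$ of intervals. Decomposition spaces are the $2$-Segal spaces of Dyckerhoff and Kapranov~\cite{DK,unital}, and their culf maps induce homomorphisms of incidence coalgebras.

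It was conjectured in \cite[5.4]{GKT3} that the space of culf maps $X\to U$ is contractible for every complete decomposition space $X$. Connectedness is \cite[Theorem~5.5]{GKT3}. Forero~\cite{Forero} proved contractibility for locally discrete decomposition groupoids, using a strict local model of $U$ and $2$-categorical arguments. Hackney and Kock~\cite{HK} showed that the conjecture implies that M\"obius decomposition spaces and culf maps form an $\infty$-topos.

Decomposition objects make sense in any $\infty$-category with finite limits. In that generality they are the coalgebras in spans~\cite{Stern,Godicke}, and Hall algebras come from decomposition objects in stacks~\cite{DK}. The universal property of quasisymmetric functions found by Hackney, Kock and Steinebrunner~\cite{HKS} holds over a wide class of bases, sets included. The situation for $U$ is different. Both \cite{Forero} and \cite{HK} explain that a truncated base should be an obstacle, since the object that classifies discrete intervals is not discrete. This raises two questions. Does the interval construction have its universal property over every base? And for which bases does the classifying object exist in the base itself?

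The first question has a positive answer.

\medskip\noindent
{\bf Theorem A.} (Theorem~\ref{thm:A}.) {\em Let $\C$ be any $\infty$-category with finite limits. The families of subdivided intervals in $\C$ form a decomposition prestack $U$, and $\Map^{\culf}(X,U)$ is contractible for every decomposition object $X$ of $\C$.}
\medskip

Already for spaces $U$ is large, so the second question needs a bounded formulation, as in \cite{GKT3}. Call a decomposition object $V$ \emph{universal} if every space $\Map^{\culf}(Y,V)$ is empty or contractible. A universal object is necessarily an object of intervals (Proposition~\ref{prop:mono}). We say that \emph{the conjecture holds in $\C$} if every small family of decomposition objects admits culf maps to a common universal one. Write $\Pt(T)$ for the $\infty$-category of maps to $T$ equipped with a section. Our main result is the following classification.

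\medskip\noindent
{\bf Theorem B.} (Theorem~\ref{thm:B} and Corollary~\ref{cor:ext}.) {\em For a presentable $\infty$-category $\C$ the following are equivalent.
\begin{enumerate}
\item The conjecture holds in $\C$.
\item The functor $T\mapsto\Pt(T)$ takes colimits to limits.
\item There are an $\infty$-topos $\E$ and a colimit-preserving functor $\Lambda\colon\C\to\E$ inducing equivalences $\Pt_\C(T)\simeq\Pt_\E(\Lambda T)$ for all $T$.
\end{enumerate}
If $\C$ is extensive, these conditions hold if and only if $\C$ is an $\infty$-topos.}
\medskip

The case of spaces gives the conjecture in its original form (Remark~\ref{rem:original}); our subject is its dependence on the base. One might expect the conjecture to characterise $\infty$-topoi outright, but this is false (Example~\ref{ex:exotic}). Theorem~B does confirm the heuristic about truncation: a presentable $n$-category satisfies the conjecture only if it is a poset. For $n$-groupoids we also find exactly which objects have a universal target (Corollary~\ref{cor:ngpd}). For $n=1$ this class is strictly larger than Forero's.

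The proofs go as follows. As in \cite{GKT3}, intervals are left factors for a factorisation system, and we use the ambifinal-culf system of \cite{HK}. Over an $\infty$-topos these left factors satisfy descent, and this produces universal objects for diagrams of any shape. The model for this step is the object classifier of Rezk and Lurie~\cite[\S6.1.6]{HTT}, together with the study of univalent families by Gepner and Kock~\cite{GK}; Carchedi's universal \'etendue~\cite{Carchedi} is a terminal object of a similar kind. Theorem~A follows by passing to presheaves. Most of the work lies in Theorem~B. \v{C}ech nerves show that the conjecture forces descent for the underlying spaces of the $\infty$-categories $\Pt(T)$, and we extend this to non-invertible maps. We then build the $\infty$-topos $\E$ from the pointed objects of $\C$, without assuming that colimits in $\C$ are universal.

Two cases are not classified here: bases that are not presentable, and the variant of the conjecture restricted to complete objects when the base is not extensive.

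\subsection*{Organisation of the paper}

Section~\ref{sec:pre} collects background. Section~\ref{sec:int} treats families of intervals. In Section~\ref{sec:fact} we construct universal objects for a factorisation system, and in Section~\ref{sec:U} we deduce Theorem~A. Section~\ref{sec:pt} studies descent for split epimorphisms and does not involve decomposition objects. Theorem~B and its corollaries are proved in Section~\ref{sec:conj}.

\section{Preliminaries}\label{sec:pre}

We work with $\infty$-categories as in \cite{HTT}, and write $\Sp$ for spaces and $\C^\simeq$ for the underlying space of $\C$.

\begin{blanko}{Sheaves.}
A presheaf on a presentable $\infty$-category, with values in possibly large spaces or $\infty$-categories, is a \emph{sheaf} if it takes small colimits to limits. Representable presheaves and retracts of sheaves are sheaves. A presentable $\C$ is an $\infty$-topos if and only if $T\mapsto\C_{/T}$ is a sheaf \cite[6.1.0.6, 6.1.3.9, 6.1.3.10]{HTT}. This condition, called \emph{descent}, says that colimits are stable under pullback, and that a cartesian map of diagrams $Y_\bullet\to T_\bullet$ is the pullback of its colimit. We call $\C$ \emph{extensive}~\cite{CLW} if the sum $\C_{/A}\times\C_{/B}\to\C_{/A\sqcup B}$ is an equivalence for all $A,B$.
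\end{blanko}

\begin{lem}\label{lem:union}
Let $F$ be a presheaf of spaces. If every small family of elements of $F$ lies in a subpresheaf which is a sheaf, then $F$ is a sheaf.
\end{lem}

\begin{proof}
Let $T=\colim T_i$. A point of $\lim F(T_i)$ lies in $\lim F'(T_i)\simeq F'(T)$ for one such $F'$, so $F(T)\to\lim F(T_i)$ is surjective on components. Any two points of $F(T)$ lie in some $F'(T)$, and $F'(T)\simeq\lim F'(T_i)\to\lim F(T_i)$ is a monomorphism. So the map is also a monomorphism.
\end{proof}

\begin{blanko}{Decomposition objects and culf maps.}
A map in $\Delta$ is \emph{active} if it preserves endpoints, and \emph{inert} if it is the inclusion of a subinterval. The \emph{long edge} of an $n$-simplex is its restriction along the unique active map $[1]\to[n]$. Let $\C$ have finite limits. A simplicial object $X$ of $\C$ is a \emph{decomposition object} if it takes pushouts of active maps along inert maps to pullbacks. It is \emph{complete} if $s_0\colon X_0\to X_1$ is a monomorphism. A simplicial map is \emph{culf} if its naturality squares on active maps are pullbacks.

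We identify objects of $\C$ with constant simplicial objects; all maps between these are culf. The decalages $\Dec_\bot X$ and $\Dec_\top X$ have $X_{n+1}$ in degree $n$, and map to $X$ by the bottom and top face. The following facts are proved for spaces in the cited places, and hold in $\C$ by the Yoneda lemma.
\end{blanko}

\begin{propo}\label{prop:basic}\cite[\S\S3--4]{GKT1}, \cite{unital}
\begin{enumerate}
\item $X$ is a decomposition object if and only if the following squares are pullbacks for all $0<i<n$:
\[
\begin{tikzcd}
X_{n+1}\ar[r,"d_{i+1}"]\ar[d,"d_\bot"'] & X_n\ar[d,"d_\bot"]\\
X_n\ar[r,"d_i"'] & X_{n-1}
\end{tikzcd}
\qquad
\begin{tikzcd}
X_{n+1}\ar[r,"d_{i}"]\ar[d,"d_\top"'] & X_n\ar[d,"d_\top"]\\
X_n\ar[r,"d_i"'] & X_{n-1}.
\end{tikzcd}
\]
\item A map of decomposition objects is culf if and only if its naturality square on $d^1\colon[1]\to[2]$ is a pullback.
\item Segal objects are decomposition objects. If $X$ is a decomposition object, then $\Dec_\bot X$ and $\Dec_\top X$ are Segal and their maps to $X$ are culf.
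\end{enumerate}
\end{propo}

\begin{blanko}{Factorisation systems.}\label{bl:fs}
We use the following properties of a factorisation system $(\Lc,\Rc)$, from \cite[\S5.2.8]{HTT}. The space of factorisations of a map is contractible. The class $\Lc$ is closed under colimits, and the maps in $\Lc\cap\Rc$ are invertible. If $e\in\Lc$, then $ge\in\Lc$ if and only if $g\in\Lc$; the dual holds for $\Rc$. Diagram categories inherit a pointwise factorisation system. In a presentable $\infty$-category, every set $\Sigma$ of maps \emph{generates} a factorisation system: $\Rc$ is the class right orthogonal to $\Sigma$, and $\Lc$ is the saturated class generated by $\Sigma$ \cite[5.5.5.7]{HTT}.

Let $\E$ be an $\infty$-topos, $\mathcal A$ a small $\infty$-category and $W$ a set of arrows of $\mathcal A$. A map in $\Fun(\mathcal A^\op,\E)$ is \emph{$W$-cartesian} if its naturality squares on $W$ are pullbacks. These maps form the right class of the system generated by the maps $\Map(-,w)\otimes E$, where $w\in W$ and $E$ runs through a set of generators of $\E$. For the active maps of $\Delta$ we get the culf maps. Following \cite{HK}, the maps in the corresponding left class are called \emph{ambifinal}.
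\end{blanko}

\section{Intervals}\label{sec:int}

In this section $\C$ has finite limits. We enlarge the universe so that $\C$ is small, and embed $\C$ in its $\infty$-topos of presheaves, which we call \emph{prestacks}. A map $T\to X_n$ is then the same as a map of simplicial prestacks $\Delta^n\times T\to X$. For spaces, the constructions below are those of \cite{GKT3} and \cite[\S2]{Forero}.

\begin{defi}
An \emph{interval over $T$} is a Segal object $A$ of $\C_{/T}$ with an edge $\varpi\colon T\to A_1$ whose source $\bot$ is initial and whose target $\top$ is terminal. This means that the maps
\[
d_0\colon T\times_{\bot,d_1}A_1\to A_0,\qquad d_1\colon A_1\times_{d_0,\top}T\to A_0
\]
are equivalences. An \emph{$n$-subdivision} is a section $\sigma\colon T\to A_n$ with long edge $\varpi$. We write $U_n(T)$ for the space of $n$-subdivided intervals $(A,\sigma)$ over $T$.
\end{defi}

Let $X$ be a decomposition object and $f\colon T\to X_1$. Long edges give a simplicial map from $\Dec_\top\Dec_\bot X$ to the constant object $X_1$. Let $I_f$ be its pullback along $f$, so that
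\[
(I_f)_k=X_{k+2}\times_{X_1}T.
\]
By Proposition~\ref{prop:basic}, $I_f$ is Segal and the projection $\mathrm M_f\colon I_f\to X$ is culf. The edge $\varpi_f=s_\bot s_\top f$ of $I_f$ is sent to $f$.

\begin{lem}\label{lem:int}
The pair $(I_f,\varpi_f)$ is an interval over $T$. If $(A,\varpi)$ is an interval over $T$, then $\mathrm M_\varpi\colon I_\varpi\to A$ is an equivalence.
\end{lem}

\begin{proof}
Both statements can be checked after applying $\Map(S,-)$, and then fibrewise over $\Map(S,T)$. So let $\C=\Sp$ and $T=1$.

The source of $\varpi_f$ is $s_0f$. The edges of $I_f$ with this source form the fibre of $d_2\colon X_3\to X_2$ over $s_0f$. By the decomposition axiom, $d_0$ identifies this fibre with the fibre of $d_1\colon X_2\to X_1$ over $f$, which is $(I_f)_0$. The inverse is $\sigma\mapsto s_0\sigma$, and the edge $s_0\sigma$ has target $d_1s_0\sigma=\sigma$. Hence $s_0f$ is initial. Dually, $s_1f$ is terminal.

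For the second statement, the Segal condition shows that the space of $(k+2)$-simplices of $A$ from $\bot$ to $\top$ is equivalent to $A_k$. The space of edges from $\bot$ to $\top$ is contractible, so this space of simplices is $(I_\varpi)_k$.
\end{proof}

\begin{lem}\label{lem:ambi}
The map $\varpi_f\colon\Delta^1\times T\to I_f$ is ambifinal.
\end{lem}

\begin{proof}
It suffices to check this at each $S\in\C$. There the map is a colimit, indexed by $\Map(S,T)$, of maps of the same kind with $T=1$. So again let $\C=\Sp$ and $T=1$.

The inclusion $j\colon\Delta_\act\to\Delta$ of the active maps has the left adjoint $[k]\mapsto[k+2]$, which adds two endpoints. Hence the left Kan extension of a presheaf $F$ along $j$ is $(j_!F)_k=F_{k+2}$. Take for $F_n$ the space of $n$-simplices of $X$ with long edge $f$. Then $I_f=j_!F$ is the colimit of the simplices $\Delta^n$ over the category of elements of $F$. This category has the initial object $([1],f)$, and the corresponding map $\Delta^1\to I_f$ is $\varpi_f$. Thus $\varpi_f$ is a colimit of active maps $\Delta^1\to\Delta^n$.
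\end{proof}

\begin{propo}\label{prop:fact}
\begin{enumerate}
\item Let $\lambda\colon\Delta^n\times T\to X$ have long edge $f$. Its ambifinal-culf factorisation is $\mathrm M_f\circ\phi_\lambda$, where $\phi_\lambda$ is an $n$-subdivision of $I_f$.
\item $U_n(T)$ is the space of ambifinal maps from $\Delta^n\times T$ to decomposition objects of $\C$.
\item Let $(A,\sigma)\in U_n(T)$, $(A',\sigma')\in U_n(T')$ and $g\colon T'\to T$. A map $A'\to A$ taking $\sigma'$ to $\sigma g$ lies over $g$, and it is culf if and only if $A'\to A\times_TT'$ is an equivalence.
\end{enumerate}
\end{propo}

\begin{proof}
Since $T\to1$ is culf, $\Map(-,T)$ inverts ambifinal maps. So all compatibilities with maps to $T$ are automatic.

(1) Lift the ambifinal map $\Delta^1\times T\to\Delta^n\times T$ against $\mathrm M_f$. The lift $\phi_\lambda$ has long edge $\varpi_f$, and is ambifinal by Lemma~\ref{lem:ambi} and cancellation.

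(2) A subdivision of an interval is ambifinal by (1) and Lemma~\ref{lem:int}. Conversely, if $\lambda$ is ambifinal, then $\mathrm M_f$ is invertible, so $\lambda$ is a subdivision of an interval.

(3) The projection $A\times_TT'\to A$ is culf. The map $A'\to A\times_TT'$ is ambifinal by (2) and cancellation, so it is culf exactly when it is invertible.
\end{proof}

\section{Universal objects for a factorisation system}\label{sec:fact}

Let $(\Lc,\Rc)$ be a factorisation system on a locally small $\infty$-category $\B$. An object $V$ is \emph{universal} if the space $\Map^\Rc(Y,V)$ of $\Rc$-maps is empty or contractible for all $Y$.

The domain projection from the $\infty$-category of $\Lc$-maps to $\B$ is a cartesian fibration. Its cartesian arrows are the squares whose codomain component is in $\Rc$ \cite[Lemma~1.3]{GKT3}. Let $\UU$ be the associated presheaf of spaces. Thus $\UU(X)$ is the space of $\Lc$-maps $X\to Y$, and restriction along $X'\to X$ takes the left factor of $X'\to X\to Y$. The identity of $V$ is an element $\iota_V\in\UU(V)$. It defines a map $\iota_V\colon\Map(-,V)\to\UU$, which sends a map to its left factor.

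\begin{lem}\label{lem:fibre}
The fibre of $\iota_V\colon\Map(X,V)\to\UU(X)$ over $X\to Y$ is $\Map^\Rc(Y,V)$. In particular, $V$ is universal if and only if $\iota_V$ is a monomorphism.
\end{lem}

\begin{proof}
By uniqueness of factorisations, $\Map(X,V)$ is the space of pairs consisting of an $\Lc$-map $X\to Y$ and an $\Rc$-map $Y\to V$. Every $Y$ occurs, as one sees by taking $X=Y$.
\end{proof}

\begin{propo}\label{prop:univ}
Suppose that $\B$ is presentable, that $(\Lc,\Rc)$ is generated by a set $\Sigma$, and that $\UU$ is a sheaf. Then every small family $(X_j)$ of objects admits $\Rc$-maps to a common universal object.
\end{propo}

\begin{proof}
Choose a regular $\kappa$ such that $\B$ is $\kappa$-compactly generated, and such that the $X_j$ and the sources and targets of the maps in $\Sigma$ are $\kappa$-compact. Let $\B_\kappa$ consist of the $\kappa$-compact objects. Let $F$ be the smallest subpresheaf of $\UU|_{\B_\kappa}$ containing the $\iota_{X_j}$ and closed under two rules:
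\begin{enumerate}
\item[(i)] if $B=\colim B_i$ is a $\kappa$-small colimit in $\B_\kappa$ and $u\in\UU(B)$ restricts into every $F(B_i)$, then $u\in F(B)$;
\item[(ii)] if $A\to B$ is in $\Sigma$ and $u\in\UU(B)$ restricts into $F(A)$, then $u\in F(B)$.
\end{enumerate}
One obtains $F$ by applying these rules, and restriction, in $\kappa$ steps. Each component of $\UU(B)$ is small, and each step adds a small set of components. For (i) this holds because $\UU(B)=\lim\UU(B_i)$. For (ii) it holds because $B\to Y$ restricts to the composite $A\to B\to Y$, which determines $Y$. So $F$ has small values and takes $\kappa$-small colimits to limits. It is therefore the restriction of $\Map(-,V)$ for some $V\in\B$ \cite[5.3.5.4]{HTT}.

Sheaves are right Kan extended from $\B_\kappa$, so the inclusion of $F$ extends to a monomorphism $u\colon\Map(-,V)\to\UU$. By (ii), its naturality squares on $\Sigma$ are pullbacks. The maps with this property form a saturated class, so they include $\Lc$.

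The map $u$ is given by an $\Lc$-map $e\colon V\to Y$, and $e^*\iota_Y=u$. The pullback square for $e$ yields $r\colon Y\to V$ with $re\simeq\id$ and $r^*u\simeq\iota_Y$. The second relation says that $er\in\Rc$. Since $(er)e\simeq e$, cancellation gives $er\in\Lc$. Hence $er$ is invertible, and so is $e$. Thus $u\simeq\iota_V$, and Lemma~\ref{lem:fibre} finishes the proof.
\end{proof}

\begin{teo}\label{thm:shape}
Let $\E$ be an $\infty$-topos, $\mathcal A$ a small $\infty$-category and $W$ a set of arrows of $\mathcal A$. Every small family in $\Fun(\mathcal A^\op,\E)$ admits $W$-cartesian maps to a common object which is universal for $W$-cartesian maps.
\end{teo}

\begin{proof}
Use the factorisation system of \ref{bl:fs}. Let $Y_\bullet$ be a diagram with transition maps in $\Rc$. For $w\colon a\to b$ in $W$, the map of diagrams $Y_\bullet(b)\to Y_\bullet(a)$ is cartesian. The two halves of descent in $\E$ therefore give:
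\begin{enumerate}
\item[(i)] each $Y_i\to\colim Y_\bullet$ is in $\Rc$;
\item[(ii)] a map $\colim Y_\bullet\to Z$ is in $\Rc$ if each $Y_i\to Z$ is.
\end{enumerate}
Let $X=\colim X_\bullet$. A point of $\lim\UU(X_i)$ is a map of diagrams $X_\bullet\to Y_\bullet$ with components in $\Lc$, where $Y_\bullet$ has transition maps in $\Rc$. The comparison map $\Psi\colon\UU(X)\to\lim\UU(X_i)$ sends $X\to Y$ to the left factor of $X_\bullet\to Y$. Taking colimits defines a map $\Phi$ in the other direction.

By (i) and uniqueness of factorisations of diagrams, $\Psi\Phi\simeq\id$. For $X\to Y$ in $\Lc$, factored as $X_\bullet\to Y_\bullet\to Y$, the natural map $\colim Y_\bullet\to Y$ is in $\Rc$ by (ii) and in $\Lc$ by cancellation. So $\Phi\Psi\simeq\id$. Hence $\UU$ is a sheaf, and Proposition~\ref{prop:univ} applies.
\end{proof}

\section{The decomposition prestack $U$}\label{sec:U}

From now on, universal means universal for culf maps.

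\begin{teo}\label{thm:topos}
Let $(X^j)$ be a small family of decomposition objects in an $\infty$-topos. There are a universal decomposition object $V$ and culf maps $X^j\to V$ such that $\coprod_jX^j\to V$ is a levelwise effective epimorphism. If all the $X^j$ are complete, so is $V$.
\end{teo}

\begin{proof}
The sum $X=\coprod X^j$ is a decomposition object, complete if the $X^j$ are, and the inclusions are culf. Theorem~\ref{thm:shape} gives a culf map from $X$ to a universal simplicial object $V'$. Let $V$ be its levelwise image. Images are stable under pullback, so $X\to V$ and $V\to V'$ are culf. As the latter is a monomorphism, $V$ is universal.

Consider the comparison map $V_p\to V_m\times_{V_n}V_q$ of an active-inert square, where $V_p\to V_m$ and $V_q\to V_n$ are the active maps. Since $X\to V$ is culf, its pullback along the effective epimorphism $X_m\to V_m$ is $X_p\to X_m\times_{X_n}X_q$. So it is an equivalence. Similarly, $V_0\to V_1$ pulls back along $X_1\to V_1$ to $X_0\to X_1$, which gives the last statement.
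\end{proof}

Let $\C$ have finite limits, and let $\UU$ be the presheaf of Section~\ref{sec:fact} for the ambifinal-culf system on simplicial prestacks. By Proposition~\ref{prop:fact}(1,2), the spaces
\[
U_n(T)\subset\UU(\Delta^n\times T)
\]
form a subpresheaf on $\Delta\times\C$. This defines the simplicial prestack $U$. By Proposition~\ref{prop:fact}(3), its functoriality in $T$ is base change of intervals. Every decomposition object $X$ of $\C$ has the \emph{interval construction}
\[
I\colon X\to U,\qquad\lambda\mapsto(I_f,\phi_\lambda),
\]
which is the restriction of $\iota_X$.

\begin{teo}\label{thm:A}
Let $\C$ be an $\infty$-category with finite limits. Then $U$ is a universal decomposition object in prestacks on $\C$. For every decomposition object $X$ of $\C$, the map $I\colon X\to U$ is culf and $\Map^\culf(X,U)$ is contractible.
\end{teo}

\begin{proof}
Apply Theorem~\ref{thm:topos} in prestacks to the family of all decomposition objects of $\C$, which is small in the enlarged universe. By Lemma~\ref{lem:fibre}, $\iota_V$ embeds $V_n(T)$ in $\UU(\Delta^n\times T)$, naturally in $[n]$ and $T$. For a culf map $X\to V$, the composite $\Map(-,X)\to\Map(-,V)\to\UU$ is $\iota_X$. Effective epimorphisms of prestacks are pointwise surjective on components. So $V_n(T)$ consists exactly of the left factors of the maps $\Delta^n\times T\to X$, with $X$ a decomposition object of $\C$. By Proposition~\ref{prop:fact}, this is $U_n(T)$. Hence $V\simeq U$, and the culf maps $X\to V$ become the maps $I$.
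\end{proof}

\begin{rema}\label{rem:original}
Apply Theorem~\ref{thm:topos} in large spaces to the family of all small complete decomposition spaces. As in the last proof, $V_n$ is the space of $n$-subdivided small complete intervals, and the simplicial structure is given by factorisation. On intervals the ambifinal-culf system is the stretched-culf system of \cite{GKT3} (see \cite{HK}), so $V$ is the decomposition space constructed there. This gives the original conjecture. The family of locally discrete decomposition spaces gives the homotopy invariant form of the main theorem of \cite{Forero}.
\end{rema}

\begin{propo}\label{prop:mono}
A decomposition object $V$ of $\C$ is universal among decomposition objects of $\C$ if and only if $I\colon V\to U$ is a levelwise monomorphism.
\end{propo}

\begin{proof}
By Lemma~\ref{lem:fibre}, the fibre of $V_n(T)\to U_n(T)$ over $(A,\sigma)$ is $\Map^\culf(A,V)$. This proves one implication. Conversely, if $I$ is a monomorphism, then $\Map^\culf(Y,V)$ embeds in the contractible space $\Map^\culf(Y,U)$.
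\end{proof}

\begin{coro}\label{cor:ngpd}
Let $n\geq0$, and let $X$ be a decomposition object in $n$-truncated spaces. Then $X$ has a culf map to a universal decomposition object of $n$-truncated spaces if and only if $\Aut(I_f,\varpi_f)$ is $(n-1)$-truncated for every $f\in X_1$.
\end{coro}

\begin{proof}
If $V$ is such an object, then $B\Aut(I_f,\varpi_f)$ is a component of $V_1$ by Proposition~\ref{prop:mono}, so it is $n$-truncated. Conversely, apply Theorem~\ref{thm:topos} to $X$ in $\Sp$. Then $V_1$ is the union of these components, so it is $n$-truncated. The fibres of $V_k\to V_1$ are fibres of $X_k\to X_1$, so every $V_k$ is $n$-truncated.
\end{proof}

For $n=1$ the condition holds for locally discrete $X$. It also holds for the \v{C}ech nerve of $BG\to1$, for any nontrivial group $G$. Its intervals are not discrete, but their automorphisms are those of the groupoid $BG$ with two marked points, and these form a set.

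\section{Descent for split epimorphisms}\label{sec:pt}

In this section $\C$ is presentable. Let $\Pt(T)=\Pt_\C(T)$ be the $\infty$-category of maps $Y\to T$ with a section; this is Bourn's fibration of points~\cite{Bourn}. It is presentable, with zero object $T$. Base change along $A\to B$ has the left adjoint $Y\mapsto Y\sqcup_AB$.

\begin{defi}
We say that $\C$ has \emph{pointed descent} if $T\mapsto\Pt(T)$ is a sheaf.
\end{defi}

For $T=\colim T_i$, the comparison functor $\Pt(T)\to\lim\Pt(T_i)$ has a left adjoint, which sends $(Y_i)$ to $\colim Y_i$. So pointed descent implies:
\begin{enumerate}
\item[(D1)] $Y\simeq\colim\,(Y\times_TT_i)$ for every $Y\in\Pt(T)$;
\item[(D2)] the sum $\Pt(A)\times\Pt(B)\to\Pt(A\sqcup B)$ is an equivalence, inverse to restriction.
\end{enumerate}

\begin{blanko}{Non-invertible maps.}
The conjecture will only give information on the spaces $\Pt(T)^\simeq$. To reach the other maps, we express a section in terms of homotopy fixed points. The displacement argument used for this is in the spirit of Mather~\cite{Mather}.

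Let $\D$ be presentable and $w\in\Pt_\D(y)$. For a set $S$, let $w[S]$ be the sum in $\Pt_\D(y)$ of copies of $w$ indexed by $S$. This is functorial in partial maps of sets, with the summands outside the domain sent to the zero object $y=w[\emptyset]$.
\end{blanko}

\begin{lem}\label{lem:fix}
There is an infinite abelian group $\Gamma$, depending only on $\D$, such that $y^{B\Gamma}\to w[\Gamma]^{h\Gamma}$ is an equivalence for all $y$ and all $w\in\Pt_\D(y)$. Here $\Gamma$ acts on itself by translation.
\end{lem}

\begin{proof}
Let $\D$ be $\kappa$-compactly generated, and put $\lambda_0=\kappa$ and $\lambda_{n+1}=\lambda_n^+$. Choose abelian groups $A_n$ of cardinality $\lambda_n$, and put $\Gamma_n=A_0\oplus\dots\oplus A_n$ and $\Gamma=\bigcup\Gamma_n$. Fix a $\kappa$-compact object $c$. The functor $\Phi(S)=\Map(c,w[S])$ commutes with $\kappa$-filtered unions. Put
\[
P_n=\Phi(\Gamma)^{h\Gamma_n},\qquad Q_n=\Phi(\emptyset)^{B\Gamma_n}.
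\]
The partial maps $\emptyset\to\Gamma\to\emptyset$ induce maps of towers $s\colon Q\to P$ and $p\colon P\to Q$ with $ps\simeq\id$. We must show that $\lim s$ is an equivalence.

\emph{Claim. If $K$ is a finite complex and $g\colon K\to P_n$ lifts to $P_{n+1}$, then $g$ factors through $s$ up to homotopy.}

The set $\Gamma$ is the $\lambda_{n+1}$-filtered union of its $\Gamma_n$-invariant subsets of cardinality at most $\lambda_n$, and $K\times B\Gamma_n$ is $\lambda_{n+1}$-small. By \cite[5.3.3.3]{HTT}, $g$ factors through $\Phi(S)^{h\Gamma_n}$ for one such subset $S$. Choose $t\in A_{n+1}$ outside $S-S$. Let $\tau$ be translation by $t$, and let $\pi$ be the partial identity of $\Gamma$ with domain $S$. Both are $\Gamma_n$-equivariant, so they act on $P_n$. We have $\pi g\simeq g$ by the choice of $S$, and $\tau g\simeq g$ since $P_{n+1}=P_n^{hA_{n+1}}$. Thus $g\simeq\pi\tau g$. But $\pi\tau$ is nowhere defined on $S$, so its restriction to $S$ factors through $\emptyset$. This proves the claim.

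Fix $b\in\lim Q_n$. Let $F_n$ be the fibre of $p$ over $b_n$, pointed by $s(b_n)$. Take a pointed map $S^k\to F_{n+1}$ with $k\geq0$. By the claim, its composite to $P_n$ is homotopic to some $sh$. Applying $p$ shows that $h$ is nullhomotopic, so the composite is trivial in $\pi_kP_n$. Since $p$ has a section, $\pi_kF_n\to\pi_kP_n$ has trivial kernel. Hence every map $\pi_kF_{n+1}\to\pi_kF_n$ is trivial. By the Milnor sequence \cite[IX.3.1]{BK}, $\lim F_n$ is contractible. So $\lim p$ is an equivalence, and therefore so is $\lim s$.
\end{proof}

\begin{propo}\label{prop:core}
If $T\mapsto\Pt(T)^\simeq$ is a sheaf, then $\C$ has pointed descent.
\end{propo}

\begin{proof}
Let $T=\colim T_i$, and let $G\colon\Pt(T)\to\D=\lim\Pt(T_i)$ be the comparison functor, with left adjoint $F$. The $\infty$-category $\D$ is presentable \cite[5.5.3.18]{HTT}, and by hypothesis $G$ is an equivalence on underlying spaces.

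Call an arrow of $\D$ \emph{liftable} if it is equivalent to an arrow $G(h)$. Objects and equivalences lift uniquely. So liftable arrows compose, and any given lifts of the endpoints can be used. Group actions lift too, and $G$ preserves limits. Hence the maps $y\to y^{B\Gamma}$ and $z^{h\Gamma}\to z$ are liftable. By Lemma~\ref{lem:fix},
\begin{equation}\label{eq:lift}
\text{the section $y\to w[\Gamma]$ is liftable for every $w\in\Pt_\D(y)$.}
\end{equation}

Now fix $y=Gx$, and let $\eta\colon y\to w=GFy$ be the unit. The counit at $x$ gives a liftable retraction $r\colon w\to y$, so that $w\in\Pt_\D(y)$. Put $z=w[\Gamma]$. The section $u\colon y\to z$ is liftable by \eqref{eq:lift}. Apply \eqref{eq:lift} also to $w'=w\sqcup_yw\in\Pt_\D(w)$. We have $w'[\Gamma]\simeq w[\Gamma\sqcup\{*\}]\simeq z$, as $\Gamma$ is infinite. So the inclusion $i\colon w\to z$ of a summand is liftable.

Thus $ur$ and $i$ are the images under $G$ of two maps from $Fy$ to the lift of $z$. Their adjuncts $ur\eta$ and $i\eta$ both equal $u$, so $ur\simeq i$. Composing with the fold map $z\to w$ gives $\eta r\simeq\id$. Hence $\eta$ is invertible, and $F$ is fully faithful. Finally, $GFGx\simeq Gx$ implies $FGx\simeq x$, so $F$ is essentially surjective.
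\end{proof}

\begin{lem}\label{lem:exttopos}
An extensive presentable $\infty$-category with pointed descent is an $\infty$-topos.
\end{lem}

\begin{proof}
The objects $T\sqcup T\in\Pt(T)$ are stable under base change, and slices commute with limits of $\infty$-categories. So $T\mapsto\Pt(T)_{/T\sqcup T}$ is a sheaf. By extensivity, restriction to the two summands is a natural equivalence
\[
\Pt(T)_{/T\sqcup T}\simeq\C_{/T}\times\Pt(T).
\]
Using the zero objects, we see that $T\mapsto\C_{/T}$ is a retract of this sheaf.
\end{proof}

\begin{blanko}{Definition by cases.}
For the rest of this section, $\C$ has pointed descent. It need not be extensive, but we shall see that maps can still be defined by cases, much as for actions of Boolean rings on sets~\cite{Bergman}. For a finite set $F$, let $F\cdot Y$ be the sum of $F$ copies of $Y$, and write $F$ also for the object $F\cdot1$. Put $2=\{0,1\}$.
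\end{blanko}

\begin{lem}\label{lem:bool}
For every object $Y$ and nonempty finite set $F$, the map $F\cdot Y\to Y\times F$ is an equivalence, and the space $\Map(Y,F)$ is discrete.
\end{lem}

\begin{proof}
A point of $F$ makes the map a morphism of $\Pt(Y)$. By (D2), it suffices to show that the first of the two maps
\[
(F\cdot Y)\sqcup F\longrightarrow(Y\times F)\sqcup F\longrightarrow(Y\sqcup1)\times F
\]
is an equivalence. Both projections of $(Y\sqcup1)\times F$ have sections. So (D1), applied over $Y\sqcup1$ and over $F$, shows that the second map and the composite are equivalences.

It follows that $F\mapsto F\cdot1$ preserves products of nonempty finite sets. Hence $B=\Map(Y,2)$ is a Boolean ring in the homotopy category. For $k\geq1$, multiplication induces a homomorphism $\pi_k(B,0)^2\to\pi_k(B,0)$. It vanishes on both factors since $x\cdot0=0\cdot x=0$, and it is the identity on the diagonal since $x\cdot x=x$. So $\pi_k(B,0)=0$, and by translation $B$ is discrete. Every $F$ is a retract of a power of $2$.
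\end{proof}

Given $c\colon Y\to F$ and maps $f_i\colon Y\to Z$ for $i\in F$, define
\[
\langle c;f_i\rangle_i\colon\quad Y\xrightarrow{(\id,c)}Y\times F\simeq F\cdot Y\xrightarrow{(f_i)}Z.
\]
This is natural in $Y$, $Z$ and $F$. In particular, if $c$ factors through a subset of $F$, only the $f_i$ with $i$ in that subset matter. Writing $\bar\imath$ for the constant map at $i$, we have, up to homotopy,
\begin{equation}\label{eq:cases}
\langle c;f\rangle_i=f,\qquad\langle c;\bar\imath\,\rangle_i=c,\qquad\big\langle c;\langle c;f_{ij}\rangle_j\big\rangle_i=\langle c;f_{ii}\rangle_i.
\end{equation}
The first two rules express the two projections of $Y\times F$. The third holds because $(\id,c,c)\colon Y\to Y\times F\times F$ factors through the diagonal of $F$.

Let $\M=\Pt(1)$, with sum $\vee$. Let $F$ be a finite set with base point $0$, and $F'\subset F$ a pointed subset. Let $r'\colon F\to F$ fix $F'$ and send its complement to $0$. By discreteness, $F'\to F$ is a monomorphism in $\C$, and $c\colon Y\to F$ factors through it exactly when $r'c\simeq c$. The composite of two such idempotents is the idempotent of the intersection. So intersections of pointed subsets are pullbacks in $\C$.

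For $(Y,c)\in\M_{/F}$, put $Y'=Y\times_FF'$. Define $\rho'=\langle c;f_i\rangle_i\colon Y\to Y$, where $f_i$ is the identity for $i\in F'$ and is constant at the base point otherwise.

\begin{lem}\label{lem:retract}
The map $\rho'$ is a natural retraction of $Y$ onto $Y'$. The functor $\M_{/F}\to\M$ given by $Y\mapsto Y'$ preserves colimits.
\end{lem}

\begin{proof}
By \eqref{eq:cases} we have $c\rho'\simeq r'c$. So the natural transformation $\rho'$ factors through the subfunctor $Y'$. On $Y'$ only the indices in $F'$ matter, so $\rho'$ restricts to the identity. Thus $Y\mapsto Y'$ is a retract of the forgetful functor $\M_{/F}\to\C$, and it preserves weakly contractible colimits. As a functor to $\M$ it also preserves the initial object, and hence all colimits.
\end{proof}

\begin{teo}\label{thm:hull}
If $\C$ has pointed descent, there are an $\infty$-topos $\E$ and a colimit-preserving functor $\Lambda\colon\C\to\E$ inducing equivalences $\Pt_\C(T)\to\Pt_\E(\Lambda T)$ for all $T$.
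\end{teo}

\begin{proof}
For $Y\in\M_{/2}$, put $\ker Y=Y\times_2\{0\}$. Let $\E\subset\M_{/2}$ be the full subcategory of objects with $\ker Y\simeq1$. The functor $\ker$ preserves limits, and it preserves colimits by Lemma~\ref{lem:retract}. So $\E$ is closed under limits and colimits, and is presentable \cite[5.5.3.13]{HTT}.

{\bf Step 1. The functor $\Lambda$.} Let $\Lambda T=T\sqcup1$, pointed by the second summand, with the map to $2$ that sends $T$ to $1$ and the base point to $0$. This defines a colimit-preserving functor $\C\to\M_{/2}$. The retraction of $\Lambda T$ onto its kernel is constant at the base point on both summands. So $\ker\Lambda T$ is a retract of $1$, and $\Lambda T\in\E$.

For $Y\in\E$ and $Z\in\Pt_\C(Y)$, we have $\ker Z=Z\times_Y1$. Hence, naturally in $Y$,
\begin{equation}\label{eq:PtE}
\Pt_\E(Y)\simeq\text{the fibre of }\Pt_\C(Y)\to\Pt_\C(1)\text{ over the zero object}.
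\end{equation}
For $Y=\Lambda T$, (D2) identifies this fibre with $\Pt_\C(T)$, by way of $Z\mapsto Z\sqcup1=\Lambda Z$.

{\bf Step 2. $\E$ has pointed descent.} Let $Y$ be the colimit of an $I$-diagram in $\E$. In $\C$, it is the colimit of the extended diagram on $I^\triangleleft$ with value $1$ at the cone point. Apply pointed descent in $\C$ to this diagram, and pass to the fibres \eqref{eq:PtE}. The cone point contributes the terminal $\infty$-category, so we get $\Pt_\E(Y)\simeq\lim\Pt_\E(Y_i)$.

{\bf Step 3. $\E$ is extensive.} The terminal object of $\E$ is $2$. The sum of two copies of it is $F=\{0,a,b\}$, with summands $F'=\{0,a\}$ and $F''=\{0,b\}$. It suffices to show that $\vee\colon\E\times\E\to\E_{/F}$ is an equivalence, since the general case follows by slicing. Its right adjoint is $Y\mapsto(Y',Y'')$.

Let $X_1$ lie over $F'$ and $X_2$ over $F''$. By Lemma~\ref{lem:retract} and $F'\cap F''=\{0\}$,
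\[
(X_1\vee X_2)'\simeq X_1\vee\ker X_2\simeq X_1.
\]
Similarly $(X_1\vee X_2)''\simeq X_2$, so the unit is invertible. Next consider the natural maps in $\C$
\[
Y\longrightarrow F\cdot Y\longrightarrow Y'\sqcup Y''\longrightarrow Y.
\]
The first is $(\id,c)$, and the second is $\rho'$ on the summands $0,a$ and $\rho''$ on the summand $b$. The composite is $\langle c;\rho',\rho',\rho''\rangle$, which is the identity by \eqref{eq:cases}. So $Y$ is a natural retract of $Y'\sqcup Y''$, and the right adjoint is conservative. Hence the adjunction is an equivalence.

By Lemma~\ref{lem:exttopos}, $\E$ is an $\infty$-topos.
\end{proof}

\section{The conjecture over a presentable base}\label{sec:conj}

Recall that the conjecture holds in $\C$ if every small family of decomposition objects of $\C$ admits culf maps to a common universal decomposition object of $\C$.

\begin{teo}\label{thm:B}
For a presentable $\infty$-category $\C$ the following are equivalent.
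\begin{enumerate}
\item[(a)] The conjecture holds in $\C$.
\item[(b)] The prestack of intervals $U_1$ is a sheaf.
\item[(c)] $\C$ has pointed descent.
\item[(d)] There are an $\infty$-topos $\E$ and a colimit-preserving functor $\Lambda\colon\C\to\E$ inducing equivalences $\Pt_\C(T)\to\Pt_\E(\Lambda T)$ for all $T$.
\end{enumerate}
\end{teo}

\begin{proof}
(a)$\Rightarrow$(b). A small family of intervals admits culf maps to some universal $V$. By Proposition~\ref{prop:mono}, $V_1$ is a representable subpresheaf of $U_1$, and it contains the family. Apply Lemma~\ref{lem:union}.

(b)$\Rightarrow$(c). For $Y\in\Pt(T)$ with section $s$, the \v{C}ech nerve of $Y\to T$ with the edge $(s,s)$ is an interval over $T$. Conversely, an interval $(A,\varpi)$ gives $(A_0,\bot)\in\Pt(T)$. Both constructions commute with base change, and the second applied to the first returns $Y$. So $T\mapsto\Pt(T)^\simeq$ is a retract of $U_1$, and Proposition~\ref{prop:core} applies.

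(c)$\Rightarrow$(d) is Theorem~\ref{thm:hull}.

(d)$\Rightarrow$(a). Let $R$ be the right adjoint of $\Lambda$. The right adjoint of the equivalence $\Pt_\C(T)\to\Pt_\E(\Lambda T)$ is $Z\mapsto T\times_{R\Lambda T}RZ$. Consider two adjunct squares of split epimorphisms, compatible with the sections:
\[
\begin{tikzcd}
Y\ar[r]\ar[d] & RZ\ar[d]\\
T\ar[r] & RB
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\Lambda Y\ar[r]\ar[d] & Z\ar[d]\\
\Lambda T\ar[r] & B.
\end{tikzcd}
\]
The maps $Y\to T\times_{RB}RZ$ and $\Lambda Y\to\Lambda T\times_BZ$ are adjunct under this equivalence. Therefore
\begin{equation}\label{eq:adj}
\text{one square is a pullback if and only if the other is.}
\end{equation}
In particular, the unit square from $Y\to T$ to $R\Lambda Y\to R\Lambda T$ is a pullback. Paste it with a pullback of $Y$ along $T'\to T$, and use \eqref{eq:adj} again. This shows that $\Lambda$ preserves pullbacks of split epimorphisms.

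Inner face maps are split epimorphisms. So by Proposition~\ref{prop:basic}(1), $\Lambda$ preserves decomposition objects. So does $R$, as it preserves limits. Let $X$ and $V$ be decomposition objects of $\C$ and $\E$ respectively. Apply \eqref{eq:adj} to $d_1\colon X_2\to X_1$ with its section $s_0$. By Proposition~\ref{prop:basic}(2), a map $X\to RV$ is culf exactly when its adjunct is, so
\[
\Map^\culf(X,RV)\simeq\Map^\culf(\Lambda X,V).
\]
Given a small family $(X^j)$, choose a universal $V$ for $(\Lambda X^j)$ by Theorem~\ref{thm:topos}. Then $RV$ is universal and receives culf maps from all the $X^j$.
\end{proof}

\begin{rema}\label{rem:unique}
In (d) we may replace $\E$ by $\E_{/\Lambda1}$, so that $\Lambda1=1$. The $\infty$-topos is then determined by $\C$. Indeed $\Pt_\E(1)\simeq\Pt_\C(1)$, compatibly with the objects $2$, and by extensivity $\E$ is the $\infty$-category of objects of $\Pt_\E(1)_{/2}$ with trivial kernel.
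\end{rema}

The conjecture was posed for complete decomposition spaces. Over an extensive base this makes no difference.

\begin{coro}\label{cor:ext}
For an extensive presentable $\infty$-category $\C$ the following are equivalent.
\begin{enumerate}
\item The conjecture holds in $\C$.
\item Every small family of complete decomposition objects admits culf maps to a common complete universal one.
\item $\C$ is an $\infty$-topos.
\end{enumerate}
\end{coro}

\begin{proof}
Theorem~\ref{thm:topos} shows that (3) implies (1) and (2). Theorem~\ref{thm:B} and Lemma~\ref{lem:exttopos} show that (1) implies (3).

Assume (2), and let $U_3^c\subset U_3$ consist of the complete intervals. The intervals of a complete decomposition object are complete, so $U_3^c$ is a sheaf by Proposition~\ref{prop:mono} and Lemma~\ref{lem:union}. For $Y\in\Pt(T)$, define a simplicial object over $T$ by
\[
A_n=\coprod_{\alpha\colon[n]\to[3]}Y_\alpha,\qquad
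Y_\alpha=\begin{cases}Y&\text{if the image of $\alpha$ contains $1$ and $2$,}\\T&\text{otherwise.}\end{cases}
\]
The simplicial operators act on the summands by identities or by $Y\to T$. By extensivity, the Segal condition can be checked summand by summand. It holds because $\alpha$ has exactly one principal edge $(1,2)$ in the first case, and none in the second. The vertex $0$ is initial, the vertex $3$ is terminal, and $s_0\colon A_0\to A_1$ is the inclusion of a summand. So $A$ is a complete interval. The section of $Y=Y_{\id}$ gives a $3$-subdivision of it.

For any $(A,\sigma)\in U_3^c(T)$, consider the object of edges from the vertex $\sigma_1$ to the vertex $\sigma_2$, with the section given by the middle edge of $\sigma$. For the interval above, this is $Y$. Both constructions commute with base change, so $T\mapsto\Pt(T)^\simeq$ is a retract of $U_3^c$. Proposition~\ref{prop:core} and Lemma~\ref{lem:exttopos} give (3).
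\end{proof}

Thus the conjecture holds for stacks on any small site, and it fails for sets, for groupoids and for $\infty$-categories.

\begin{coro}\label{cor:trunc}
Let $\C$ be presentable.
\begin{enumerate}
\item If all mapping spaces of $\C$ are $n$-truncated for some fixed $n$, then the conjecture holds in $\C$ if and only if $\C$ is a poset.
\item If $\C$ has a zero object, then the conjecture holds in $\C$ if and only if $\C$ is trivial.
\end{enumerate}
\end{coro}

\begin{proof}
(1) A poset satisfies (d) with $\E$ trivial. Conversely, take $\E$ as in Remark~\ref{rem:unique}. The mapping spaces of $\Pt_\E(1)\simeq\Pt_\C(1)$ are $n$-truncated, so all its $m$-fold loop objects are terminal for $m>n$. The $m$-fold loop object of the constant object $K(\mathbb Z/2,m)$ is $1\sqcup1$. Hence $1\sqcup1\simeq1$ in $\E$, and $\E$ is trivial. Then all split epimorphisms of $\C$ are invertible. In particular $Y\times Y\simeq Y$ for all $Y$, so $\C$ is a poset.

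(2) Pointed descent for the empty colimit says that $\Pt(0)\simeq\C$ is trivial. The converse is clear.
\end{proof}

\begin{exa}\label{ex:exotic}
Extensivity cannot be dropped from Corollary~\ref{cor:ext}. Every complete lattice satisfies the conjecture. For a less degenerate example, let $\E$ be an $\infty$-topos, and let $\C\subset\E$ consist of the initial object and the objects that admit a global point. This is the closure under colimits of $1$ and the objects $E\sqcup1$, with $E$ in a set of generators, so it is presentable. We have $\Pt_\C(T)=\Pt_\E(T)$ for $T\in\C$, so the inclusion satisfies (d).

Take for $\E$ the spaces with an action of a nontrivial group $G$. The free orbit $G$ has no global point, so the fibre of $G\sqcup1\to1\sqcup1$ over the first summand, computed in $\C$, is initial. Hence the conjecture holds in $\C$, although not even finite sums in $\C$ are stable under pullback.
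\end{exa}

\end{document}
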